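# A short proof of the Bonnet–Méléard fluctuation theorem, with the exact centring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet and Méléard studied a three-type branching model of red blood cell production with two slow time scales. Their main theorem says that the red-cell fluctuations converge to a linear filter of the Brownian fluctuations of the stem cells. We derive this limit from one pathwise identity, Doob's inequality and Donsker's theorem, with no moment assumptions on the initial state. The identity also shows that the statement in the 2019 preprint omits two centring terms, and is false for some parameters. We prove the theorem for all parameters with the exact centring. We prove it with the original centring in every case where that version is true.

## 1. The model and the known result

Fix $\tau_1,\tau_2,\tau_3>0$ and $0<\gamma_2<\gamma_3<1$. For an integer $K\ge1$ put
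$$
a=K^{\gamma_2},\qquad b=K^{\gamma_3},\qquad r=\sqrt{K/b},\qquad \varepsilon=a/b,\qquad c=1+1/a .
$$
Then $c\le2$, and as $K\to\infty$ we have $a,b,r\to\infty$ and $\varepsilon\to0$.

The numbers $N=(N_1,N_2,N_3)$ of stem cells, progenitors and red cells form a Markov chain on $\mathbb N^3$ with the following transitions.

| Jump | Rate |
|---|---|
| $(1,0,0)$ | $\tau_1N_1/2$ |
| $(-1,2,0)$ | $\tau_1N_1/2$ |
| $(0,1,0)$ | $(1-1/a)\,\tau_2N_2/2$ |
| $(0,-1,2)$ | $(1+1/a)\,\tau_2N_2/2$ |
| $(0,0,-1)$ | $\tau_3N_3/b$ |

We often omit $K$ from the notation. The rescaled process is
$$
Z(t)=\Big(\frac{N_1(bt)}{K},\ \frac{N_2(bt)}{Ka},\ \frac{N_3(bt)}{Kab}\Big).
$$
Fix $x_1,x_3\ge0$ and set
$$
g(t)=e^{-\tau_3t},\qquad G(t)=\int_0^tg(s)\,ds,\qquad z_2^*=\frac{\tau_1x_1}{\tau_2},\qquad z_3=x_3\,g+\tau_1x_1G .
$$
The fluctuation processes are
$$
V_1^K=r\,(Z_1-x_1),\qquad V_3^K=r\,(Z_3-z_3).
$$
Given a random vector $V_0=(V_0^{(1)},V_0^{(3)})$ and an independent standard Brownian motion $W$, define
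$$
V_1(t)=V_0^{(1)}+\sqrt{\tau_1x_1}\,W(t),\qquad
V_3(t)=V_0^{(3)}+\int_0^t\big(\tau_1V_1(s)-\tau_3V_3(s)\big)\,ds. \tag{1}
$$

The main theorem of Bonnet and Méléard is as follows, where $\Rightarrow$ denotes convergence in law.

> **Statement BM** ([1, Theorem 4]). Suppose that $(V_1^K(0),V_3^K(0))\Rightarrow V_0$, and that $\mathbb E[V_1^K(0)^4]$, $\mathbb E[Z_2(0)^2]$ and $\mathbb E|V_3^K(0)|$ are bounded in $K$. Then $(V_1^K,V_3^K)\Rightarrow(V_1,V_3)$ in $\mathbb D([0,T],\mathbb R^2)$ for every $T>0$.

Their proof is inspired by Kang, Kurtz and Popovic [2]. It eliminates $\int Z_2$ from the equation for $Z_3$, which leaves a boundary term in the fast variable $Z_2$. That term is controlled uniformly in time using Itô's formula for fourth and second powers, localisation and Gronwall's lemma [1, Proposition 3]. Tightness and identification of the limit complete the argument.

I know of no other proof for this model. The general multiscale central limit theorems of [2] and of Enger and Pfaffelhuber [3] rest on stochastic averaging, with Poisson equations or perturbed test functions. All references to the text of [1] are to the arXiv version of December 2019. I have not compared it with the full text of the journal version.

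## 2. What is new

Put $\lambda=\tau_2/\varepsilon$ and
$$
h(t)=c\int_0^t\lambda e^{-\lambda s}\,g(t-s)\,ds .
$$
Define the centring correction $B^K=\alpha_KG+\beta_Kh$, where
$$
\alpha_K=\frac{r\,\tau_1x_1}{a}=\tau_1x_1\,K^{(1-\gamma_3-2\gamma_2)/2},
$$
$$
\beta_K=r\varepsilon\,\big(Z_2(0)-z_2^*\big)=K^{(1+2\gamma_2-3\gamma_3)/2}\big(Z_2(0)-z_2^*\big).
$$

**Theorem.** *Suppose that $(V_1^K(0),V_3^K(0))\Rightarrow V_0$ and that $Z_2(0)$ is bounded in probability. Let $T>0$. Then, in $\mathbb D([0,T],\mathbb R^2)$:*

**(a)** $(V_1^K,\,V_3^K-B^K)\Rightarrow(V_1,V_3)$.

**(b)** $(V_1^K,V_3^K)\Rightarrow(V_1,V_3)$ *if and only if $\alpha_K\to0$ and $\beta_K\to0$ in probability.*

These hypotheses are weaker than those of Statement BM. Part (a) gives the normalisation and the limit process of [1] for all $0<\gamma_2<\gamma_3<1$. In particular, it confirms that the red-cell count fluctuates on the scale $Kab/r=K^{(1+2\gamma_2+3\gamma_3)/2}$.

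Part (b) gives the conclusion of Statement BM whenever that conclusion is true. It is not always true: Section 4 determines the exact range of exponents and gives counterexamples.

The simplification comes from solving the linear equations *before* estimating anything. The fast variable then cancels exactly and leaves no boundary term at time $t$.

| Task | In [1] | Here |
|---|---|---|
| Fast variable $Z_2$ | Uniform estimate through fourth moments | A bound on its mean |
| Red cells | Aldous' criterion and identification of the limit | An explicit formula in terms of $V_1^K$ |
| Stem cells | Tightness, generator expansion, martingale problem | Donsker's theorem and a time change |

The tools are classical. The identity in Step 2 is variation of constants. In branching terms, it weights each cell by its expected number of descendants. The combination of a random time change with the continuous mapping theorem is standard in queueing theory; see Pang, Talreja and Whitt [4].

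We use no result from [1]. Besides Doob's $L^2$ inequality and the continuous mapping theorem, we use two textbook facts.

* **Poisson representation** ([5, Chapter 6, Section 4]). A non-explosive chain with finitely many jump vectors $\zeta_j$ and rates $q_j$ can be realised as
$$N(t)=N(0)+\sum_j\zeta_j\,P_j\Big(\int_0^tq_j(N(s))\,ds\Big).$$
Here the $P_j$ are independent unit Poisson processes, independent of $N(0)$. If the integrated rates have finite mean, the compensated counting processes are orthogonal square-integrable martingales whose brackets are these integrated rates.

* **Donsker's theorem** ([6]; see [4, Section 4.2] for the Poisson form). If $S$ is the difference of two independent Poisson processes of rate $1/2$, then $n^{-1/2}S(n\,\cdot)$ converges in law in $\mathbb D([0,\infty),\mathbb R)$ to standard Brownian motion as $n\to\infty$.

## 3. Proof of the theorem

Write $\|f\|=\sup_{t\le T}|f(t)|$ and $\|k\|_1=\int_0^\infty|k|$, and put
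$$
(k*f)(t)=\int_0^tk(t-s)f(s)\,ds,\qquad (k*dM)(t)=\int_0^tk(t-s)\,dM(s).
$$
For fixed $K$ all paths have finite variation, so these are ordinary Stieltjes integrals. We write $X_K=O_P(\delta_K)$ if $X_K/\delta_K$ is bounded in probability.

### Step 1. The size of the noise

Let $\mathbb E_0$ denote expectation given $N(0)$. Each division adds one cell, so the total population is dominated by a Yule process of rate $\max(\tau_1,\tau_2)$. Hence $N$ does not explode, and its $\mathbb E_0$-mean is locally bounded.

Compensating the jumps gives
$$
\begin{aligned}
dZ_1&=r^{-1}dM_1,\\
\varepsilon\,dZ_2&=(\tau_1Z_1-\tau_2Z_2)\,dt+r^{-1}dM_2,\\
dZ_3&=(c\tau_2Z_2-\tau_3Z_3)\,dt+r^{-1}dM_3 .
\end{aligned} \tag{2}
$$
Given $N(0)$, the $M_i$ are square-integrable martingales started at $0$. Summing squared jumps times rates gives
$$
d\langle M_1\rangle=\tau_1Z_1\,dt,\qquad
d\langle M_2\rangle=\frac{2\tau_1Z_1+a\tau_2Z_2}{b^2}\,dt,\qquad
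d\langle M_3\rangle=\frac{2c\tau_2Z_2+\tau_3Z_3}{ab^2}\,dt .
$$

Let $L=\max_i\tau_iZ_i(0)$. By hypothesis, $L=O_P(1)$. By (2), the means $u_i=\tau_i\,\mathbb E_0Z_i$ satisfy
$$
u_1'=0,\qquad u_2'=\lambda(u_1-u_2),\qquad u_3'=\tau_3(cu_2-u_3).
$$
So $u_1\le L$, then $u_2\le L$, and then $u_3\le2L$. Doob's inequality now yields
$$
\mathbb E_0\|M_1\|^2\le4LT,\qquad
\mathbb E_0\|M_i\|^2\le24LT\,\frac{a}{b^2}\le 24LT\varepsilon^2\quad(i=2,3).
$$
Apply Markov's inequality conditionally on $N(0)$. Since $L=O_P(1)$ and $V_1^K=V_1^K(0)+M_1$, we get
$$
\|V_1^K\|=O_P(1),\qquad \|M_2\|+\|M_3\|=O_P(\varepsilon). \tag{3}
$$

### Step 2. An exact formula for the red cells

The kernel $h$ is a convolution of two exponentials, with $h(0)=0$. Differentiating either factor gives
$$
h'=\lambda(cg-h)=c\lambda e^{-\lambda t}-\tau_3h. \tag{4}
$$
Fix $t$. Using (2), apply the product rule on $[0,t]$ to
$$
s\longmapsto \varepsilon\,h(t-s)\,Z_2(s)+g(t-s)\,Z_3(s).
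$$
The coefficient of $Z_2\,ds$ is $-\varepsilon h'-\tau_2h+c\tau_2g$, which is zero by (4). The coefficient of $Z_3\,ds$ is $-g'-\tau_3g$, which is also zero. What remains is
$$
Z_3=Z_3(0)\,g+\varepsilon Z_2(0)\,h+\tau_1\,h*Z_1+r^{-1}\big(h*dM_2+g*dM_3\big). \tag{5}
$$

The first equality in (4) can be rewritten as
$$
h-g=g/a-h'/\lambda. \tag{6}
$$
Integrating it gives $\tau_1x_1\int_0^t(h-g)=\tau_1x_1G(t)/a-\varepsilon z_2^*h(t)$. Now substitute $Z_1=x_1+V_1^K/r$ in (5), subtract $z_3$, and multiply by $r$:
$$
\boxed{\;V_3^K-B^K=V_3^K(0)\,g+\tau_1\,h*V_1^K+h*dM_2+g*dM_3\;} \tag{7}
$$

### Step 3. Only the stem-cell noise survives

We have $h\ge0$ and $\|h\|_1=c/\tau_3$. The second equality in (4) therefore gives $\|h'\|_1\le2c\le4$. By (6),
$$
\|h-g\|_1\le\frac1{a\tau_3}+\frac{4\varepsilon}{\tau_2}.
$$
For a $C^1$ kernel $k$ and a path with $M(0)=0$, integration by parts gives $k*dM=k(0)M+k'*M$. Hence
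$$
\|h*dM_2\|\le4\|M_2\|,\qquad \|g*dM_3\|\le2\|M_3\|.
$$

Let $\Phi(v,f)=v\,g+\tau_1\,g*f$. The second equation in (1) says exactly that $V_3=\Phi(V_0^{(3)},V_1)$. By (7) and (3),
$$
\begin{aligned}
\big\|V_3^K-B^K-\Phi(V_3^K(0),V_1^K)\big\|
&\le\tau_1\|h-g\|_1\|V_1^K\|+4\|M_2\|+2\|M_3\|\\
&=O_P(1/a+\varepsilon).
\end{aligned} \tag{8}
$$
In particular, the left side tends to $0$ in probability.

### Step 4. The stem cells, and the proof of (a)

The two jumps that change $N_1$ have the same rate $\tau_1N_1/2$. The Poisson representation thus gives
$$
N_1(t)=N_1(0)+S\Big(\tau_1\int_0^tN_1(s)\,ds\Big),
$$
where $S(u)=P_1(u/2)-P_2(u/2)$ is independent of $N(0)$. After rescaling, this reads
$$
V_1^K=V_1^K(0)+S_K\circ\theta_K,\qquad
S_K(u)=\frac{S(Kbu)}{\sqrt{Kb}},\qquad
\theta_K(t)=\tau_1\int_0^tZ_1(s)\,ds .
$$
Let $\theta(t)=\tau_1x_1t$. By (3), $\|\theta_K-\theta\|\le\tau_1T\|V_1^K\|/r\to0$ in probability. Donsker's theorem and independence then give
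$$
\big(V_1^K(0),V_3^K(0),S_K,\theta_K\big)\Rightarrow\big(V_0^{(1)},V_0^{(3)},\widetilde W,\theta\big),
$$
where $\widetilde W$ is a standard Brownian motion independent of $V_0$.

Skorokhod convergence to a continuous path is locally uniform. So composition and $\Phi$ are both continuous at continuous paths. Since $\widetilde W\circ\theta$ has the law of $\sqrt{\tau_1x_1}\,W$, the continuous mapping theorem gives
$$
\big(V_1^K,\ \Phi(V_3^K(0),V_1^K)\big)\Rightarrow(V_1,V_3).
$$
Together with (8), this proves (a). ∎

### Proof of (b)

Suppose that $\alpha_K\to0$ and $\beta_K\to0$ in probability. Since $\|G\|\le T$ and $\|h\|\le2$, we have $\|B^K\|\to0$ in probability, and (a) gives the claim.

Conversely, suppose that $(V_1^K,V_3^K)\Rightarrow(V_1,V_3)$. The functional
$$(f_1,f_3)\mapsto\|f_3-\Phi(f_3(0),f_1)\|$$
is continuous at continuous paths and vanishes at $(V_1,V_3)$. Its value at $(V_1^K,V_3^K)$ therefore tends to $0$ in probability. By (8), so does $\|B^K\|$.

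Since $\lambda\to\infty$ and $c\to1$, we have $h(t)\to g(t)$ for each $t>0$. Put $q=g(T/2)\in(0,1)$. Then
$$
\begin{pmatrix}B^K(T/2)\\ B^K(T)\end{pmatrix}
=A_K\begin{pmatrix}\alpha_K\\ \beta_K\end{pmatrix},
\qquad
A_K\longrightarrow\begin{pmatrix}(1-q)/\tau_3&q\\ (1-q^2)/\tau_3&q^2\end{pmatrix},
$$
where $A_K$ is deterministic. The limit matrix has determinant $q(q-1)/\tau_3\ne0$. Hence $(\alpha_K,\beta_K)\to0$ in probability. ∎

## 4. The exact range of the original statement

**Corollary.** *Let $x_1>0$. Statement BM holds for all initial laws satisfying its hypotheses if and only if*
$$
1-\gamma_3<2\gamma_2<3\gamma_3-1. \tag{9}
$$

*Proof.* Condition (9) says that the exponents of $K$ in $\alpha_K$ and $\beta_K$ are both negative. If it holds, part (b) gives the convergence.

If it fails, take $N(0)=(\lfloor Kx_1\rfloor,\,0,\,\lfloor Kab\,x_3\rfloor)$. This satisfies the hypotheses of Statement BM with $V_0=0$. Since $Z_2(0)-z_2^*=-z_2^*\neq0$, at least one of $\alpha_K,\beta_K$ does not tend to $0$. By (b), the convergence fails. ∎

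The values $(\gamma_2,\gamma_3)=(0.55,0.8)$ simulated in [1] satisfy (9).

**Counterexamples.** Take $\tau_1=\tau_2=\tau_3=1$ and $N(0)=(K,0,0)$, as in those simulations. Thus $x_1=1$ and $x_3=0$. Let $\gamma_3=1/2$ and fix $t>0$.

* If $\gamma_2=1/8$, then $\alpha_K=K^{1/8}$ and $\beta_K=-K^{-1/8}$. By (a), $V_3^K(t)\to+\infty$ in probability.
* If $\gamma_2=3/8$, then $\alpha_K=K^{-1/8}$ and $\beta_K=-K^{1/8}$. By (a), $V_3^K(t)\to-\infty$ in probability.

As a check, (7) gives $\mathbb E V_3^K(t)=B^K(t)$ in these examples. This agrees with the explicit formula for the mean in the proof of [1, Lemma 1].

**Where the two terms come from.** By the computation in Step 2, the corrected centring $z_3+B^K/r$ is the third coordinate of the solution of (2) without noise, started from $(x_1,Z_2(0),x_3)$. It differs from $z_3$ by $O_P(1/a+\varepsilon)$. This difference vanishes in the law of large numbers, but it can exceed the fluctuation scale $1/r$.

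The term $\alpha_KG$ arises because red cells are produced at rate $(1+1/a)\tau_2Z_2$ rather than $\tau_2Z_2$. In [1, Section 4.2], the equation for $Z_3-z_3$ omits the corresponding term $K^{-\gamma_2}\tau_2z_2^*t$.

The term $\beta_Kh$ counts the red cells due to the initial excess or deficit of progenitors. The first display in the proof of [1, Proposition 3] omits the corresponding term $r\tau_2(z_2^*-Z_2(0))\,t$.

## References

1. C. Bonnet and S. Méléard, *Large fluctuations in multi-scale modeling for rest erythropoiesis*, arXiv:1912.05341 (2019). Journal version: *Large fluctuations in multi-scale modeling for rest hematopoiesis*, J. Math. Biol. 82 (2021).
2. H.-W. Kang, T. G. Kurtz and L. Popovic, *Central limit theorems and diffusion approximations for multiscale Markov chain models*, Ann. Appl. Probab. 24 (2014), 721–759; arXiv:1208.3783.
3. T. Enger and P. Pfaffelhuber, *A unified framework for limit results in chemical reaction networks on multiple time-scales*, arXiv:2111.15396.
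4. G. Pang, R. Talreja and W. Whitt, *Martingale proofs of many-server heavy-traffic limits for Markovian queues*, Probab. Surveys 4 (2007), 193–267; arXiv:0712.4211.
5. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
6. P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.
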